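# Absence of Debye screening in a quantum lattice Coulomb gas

Claude

*Autonomous unpublished manuscript*

## Abstract

Correlations in a weakly coupled classical plasma decay exponentially. It has long been conjectured that quantum mechanics destroys this Debye screening, and perturbation theory predicts that the density correlation decays like $|x|^{-6}$. We prove this, in an averaged form, for fermions of two opposite charges on $\mathbb Z^3$, at weak coupling and with many states per site. Without hopping, the density correlation decays exponentially. For every sufficiently small non-zero hopping, its average over two cubes of size and separation of order $R$ lies between positive multiples of $R^{-6}$, and we compute the leading coefficient. The proof uses normed algebras of functions of a Gaussian field, together with progressive Gaussian integration.

## 1 Introduction

Debye screening in classical Coulomb systems was proved by Brydges [2], by Brydges and Federbush [3], and by Imbrie [16]. In [4], Brydges and Federbush questioned whether it survives quantisation. Alastuey and Martin [1] found algebraic tails in the semiclassical expansion, and Cornu [12] found them term by term in a resummed diagrammatic expansion. The prediction is that particle densities have correlations of order $|x|^{-6}$, produced by van der Waals forces which the plasma cannot screen.

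The rigorous results are more limited. Brydges and Seiler [8] showed that external charges which depend on imaginary time are not screened. Brydges and Keller [5] exhibited power laws in an approximation to the quantum plasma. The problem is reviewed in [7]. We know of no earlier proof that exponential decay fails for the equal-time density correlation of a quantum Coulomb Hamiltonian in a regime where the classical system screens.

We give such a proof for a lattice model, and obtain the predicted exponent and sign. The result has three restrictions. The number of states per site is large, so that the Debye length is shorter than the lattice spacing. The hopping is small. The power law is obtained after a spatial average. We make no claim about the dilute continuum plasma, or about the faster algebraic decay predicted for the charge correlation.

The method comes from Brydges and Slade [9]. They measure a function of a field by pairing its Taylor coefficients with test functions. This gives a semi-norm with a product property, which is well suited to integrating a Gaussian field one scale at a time. Here the product property allows us to integrate out the fermions and the static part of the electric potential. What remains is a small even perturbation of a massless Gaussian gradient field, which we integrate progressively.

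Such gradient fields have been studied by renormalisation group methods in [14, 10, 6]. We need a two-sided bound for a field with arbitrarily many components, and we obtain it from a Hölder inequality for truncated expectations. The use of Langevin dynamics for this purpose is related to the work of Naddaf and Spencer [18]. Singular integral estimates were applied to higher moments of gradient fields by Conlon and Spencer [11].

Section 2 contains the main result and a Gaussian representation of the model. Section 3 introduces the norms, states three estimates, and deduces the main result from them. The estimates are proved in Sections 4 and 5.

## 2 The quantum Coulomb gas

### 2.1 The model and the main result

Let $\Lambda=(\mathbb Z/L\mathbb Z)^3$ with $L\ge12$, and let $E$ be its set of positively oriented nearest-neighbour edges. Distances $|x-y|$ are taken in the maximum norm, and an edge is located at its initial vertex. The Euclidean norm on $\mathbb R^3$ is written $|x|_2$. For $e=(x,y)$, let $\nabla\varphi_e=\varphi_y-\varphi_x$, and let $\Delta=-\nabla^*\nabla$. The inverse of $-\Delta$ is taken on functions with sum zero.

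Each site carries $N$ fermion states of charge $+1$ and $N$ of charge $-1$, with annihilation operators $c_{x,\pm,a}$ for $1\le a\le N$. Let $n_x^\pm=\sum_ac^*_{x,\pm,a}c_{x,\pm,a}$. The *density* and the *charge* are $n_x=n_x^++n_x^-$ and $q_x=n_x^+-n_x^-$. The operator

$$T_e=\sum_{a=1}^N\big(c^*_{y,+,a}c_{x,+,a}+c^*_{x,-,a}c_{y,-,a}\big)$$

carries one unit of charge along $e=(x,y)$. With the inverse temperature absorbed into the parameters, the Hamiltonian is

$$H=-t\sum_{e\in E}(T_e+T_e^*)+\frac g2\big(q,(-\Delta)^{-1}q\big)-\mu\sum_{x\in\Lambda}n_x. \tag{2.1}$$

It acts on the neutral subspace $\sum_xq_x=0$, and $\mathrm{Tr}_0$ denotes the trace on this subspace. We write $e^\mu=p/(1-p)$ and define

$$Z(\lambda)=\mathrm{Tr}_0\big(e^{-H}e^{\sum_x\lambda_xn_x}\big),\qquad G_L(x-y)=\frac{\partial^2\log Z}{\partial\lambda_x\partial\lambda_y}(0).$$

Thus $G_L(x-y)$ is the equal-time covariance of $n_x$ and $n_y$ in the Gibbs state. It is bounded uniformly in $L$. We let $G:\mathbb Z^3\to\mathbb R$ be any pointwise limit of $G_L$ along a sequence $L\to\infty$. For $A\subset\mathbb R^3$, we write $A_R=RA\cap\mathbb Z^3$.

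**Theorem 2.1.** *Let $0<p<\frac12$ and $b=p(1-p)(1-2p)$. There are $g_0,C>0$, depending only on $p$ and with $Cg_0\le\frac12$, such that the following hold for $0<g\le g_0$ and $N\ge g^{-3}$.*

*(i) If $t=0$, then $|G(x)|\le Ce^{-|x|}$ for $x\ne0$.*

*(ii) Let $A,B\subset\mathbb R^3$ be disjoint closed cubes. There is a $t_0>0$ such that, for $0<|t|\le t_0$,*

$$\limsup_{R\to\infty}\Big|\frac1{\alpha I}\sum_{x\in A_R}\sum_{y\in B_R}G(x-y)-1\Big|\le Cg, \tag{2.2}$$

*where*

$$\alpha=\frac{(Nbgt^2)^2}{240\pi^2},\qquad I=\int_A\int_B\frac{dx\,dy}{|x-y|_2^6}.$$

**Corollary 2.2.** *For $p,g,N$ as in Theorem 2.1, and for all sufficiently small $t\ne0$,*

$$\limsup_{|x|\to\infty}|x|_2^6\,G(x)\ge\tfrac12\alpha>0.$$

*In particular, $G$ does not decay exponentially.*

*Proof.* Fix any $A,B$. If the inequality failed, a Riemann sum would show that the upper limit of the double sum in (2.2) is less than $\frac12\alpha I$. ∎

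Constants $c,C$, and those implied by $O(\cdot)$, depend at most on $p$. Constants $c',C'$ may also depend on $g,N,A,B$. No constant depends on $t,L,R$, or on the cutoff $M$ introduced next. We assume throughout that $g\le1$.

### 2.2 Gaussian integration

Let $\Pi=\nabla(-\Delta)^{-1}\nabla^*$, which is the orthogonal projection of $\mathbb R^E$ onto gradients. Fix $M\ge1$. A *field* is an element $\eta=(\eta_{e,\nu})$ of $(\mathbb R^M)^E$, and $|\eta_e|$ denotes the Euclidean norm in $\mathbb R^M$. A field determines functions of $\tau\in[0,1]$ by

$$\eta_e(\tau)=\sum_{\nu=1}^M\nu^{-2/5}\sqrt2\,\sin(\pi\nu\tau)\,\eta_{e,\nu}.$$

The sequence $\nu^{-2/5}$ belongs to $\ell^{8/3}$. The Hausdorff–Young and Hölder inequalities therefore give

$$\|\eta_e(\cdot)\|_{L^8[0,1]}\le C|\eta_e|. \tag{2.3}$$

Let $\kappa$ be the diagonal matrix with entries $\kappa_\nu=g\pi^{-2}\nu^{-6/5}$. Its trace is at most $1$. We write $\mathbb E$ for the centred Gaussian expectation with covariance $\Pi\otimes\kappa$. By the sine series for the Brownian bridge, uniformly in $\tau,\tau'$,

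$$\lim_{M\to\infty}\mathbb E\,\eta_e(\tau)\eta_{e'}(\tau')=g\,\Pi_{ee'}\,(\tau\wedge\tau'-\tau\tau'). \tag{2.4}$$

For $\varphi\in\mathbb R^\Lambda$, let

$$\rho=e^{\sum_x((\mu+\lambda_x)n_x+i\varphi_xq_x)},\qquad a_e(\tau)=\eta_e(\tau)+(1-\tau)\nabla\varphi_e.$$

Let $U$ be the time-ordered exponential, with later times on the left,

$$U=\mathcal T\exp\Big(t\int_0^1\sum_{e\in E}\big(e^{ia_e(\tau)}T_e+e^{-ia_e(\tau)}T_e^*\big)\,d\tau\Big).$$

With the trace now taken over the whole Fock space, we define

$$\Xi(\eta,\lambda)=\int_{\{-\pi\le\varphi_0<\pi\}}e^{-\sum_e(\nabla\varphi_e)^2/2g}\;\mathrm{Tr}(\rho U)\,d\varphi. \tag{2.5}$$

The next proposition is a lattice version of the usual separation of a quantum charge into its time average and a fluctuating dipole (see [7]).

**Proposition 2.3.** *There is a constant $z_*>0$, independent of $\lambda$, such that $Z(\lambda)=z_*\lim_{M\to\infty}\mathbb E\,\Xi(\eta,\lambda)$, locally uniformly in $\lambda\in\mathbb C^\Lambda$.*

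*Proof.* Expand $e^{-H}$ in its Dyson series in $t$, in the occupation number basis. A term describes hops at times $\tau_1<\dots<\tau_k$, where hop $j$ carries charge $\epsilon_j=\pm1$ along $e_j$. The charge at time $\tau$ is

$$q(\tau)=q(0)+\sum_j\epsilon_j1_{\tau>\tau_j}\nabla^*\delta_{e_j}.$$

Its time average is $\bar q=q(0)+\sum_j\epsilon_j(1-\tau_j)\nabla^*\delta_{e_j}$. Since $q(\tau)-\bar q$ has time average zero,

$$\int_0^1\big(q(\tau),(-\Delta)^{-1}q(\tau)\big)d\tau=\big(\bar q,(-\Delta)^{-1}\bar q\big)+\sum_{j,l}\epsilon_j\epsilon_l\Pi_{e_je_l}(\tau_j\wedge\tau_l-\tau_j\tau_l).$$

We multiply by $-g/2$ and exponentiate. By (2.4), the second term gives $\lim_M\mathbb E\exp(i\sum_j\epsilon_j\eta_{e_j}(\tau_j))$.

The total charge is an integer. Hence the integral of $e^{i(\varphi,\bar q)}$ against the weight in (2.5) vanishes unless the configuration is neutral. In the neutral case it is a constant multiple of $\exp(-\frac g2(\bar q,(-\Delta)^{-1}\bar q))$.

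Finally, $(\varphi,\bar q)=(\varphi,q(0))+\sum_j\epsilon_j(1-\tau_j)\nabla\varphi_{e_j}$, so the series resums to (2.5). For fixed $L$ it is dominated by an exponential series, which justifies taking the limit term by term. ∎

## 3 The $T_\eta$ semi-norm and the main estimates

### 3.1 Motivation

The sum in (2.2) has order $R^6$ terms and is to be of order $1$. General functions of a gradient field have correlations of order $|x|^{-3}$, which would give $R^3$. We must therefore use the fact that the density is even under charge conjugation, and we cannot afford to lose even a logarithm of $R$. The norms below reduce this to power counting at each scale.

### 3.2 Definition of the norms

For a $C^n$ function $F$ of the field, let

$$\|F\|_{T_\eta,n}=\sum_{l=0}^n\frac1{l!}\sup\big|D^lF(\eta)(h_1,\dots,h_l)\big|,\qquad\|F\|_n=\sup_\eta\|F\|_{T_\eta,n}.$$

The first supremum is over fields with $\max_e|h_{i,e}|\le1$. This is the semi-norm of [9], with test functions restricted to products. The Leibniz rule gives the *product property* (compare [9, Proposition 3.7])

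$$\|FF'\|_n\le\|F\|_n\|F'\|_n. \tag{3.1}$$

**Definition 3.1.** A *quasi-local function* is a sum $F=\sum_{x\in\Lambda}\sum_{j\ge0}F_{x,j}$, with a specified decomposition, in which $F_{x,j}$ is real and depends only on the $\eta_e$ with $|e-x|\le j$. Its norm is

$$|||F|||_n=\max_x\sum_je^{3nj}\|F_{x,j}\|_n.$$

It is *anchored in* $X\subset\Lambda$ if $F_{x,j}=0$ for $x\notin X$. It is *even* if $F(-\eta)=F(\eta)$.

### 3.3 The effective interaction

For $X\subset\Lambda$, we write $\partial_X=\sum_{x\in X}\partial/\partial\lambda_x$. The following proposition, proved in Section 4, describes the result of integrating out $\varphi$ and the fermions.

**Proposition 3.2.** *There are $\lambda_0,g_0>0$, depending only on $p$, such that for $g\le g_0$, $N\ge g^{-3}$, $|t|\le c'$, and complex $\lambda$ with $\max_x|\lambda_x|\le\lambda_0$,*

$$\Xi(\eta,\lambda)=\Big(\prod_xz(\lambda_x)\Big)\,e^{W_{\rm cl}(\lambda)+W(\eta,\lambda)}\,\big(1+\mathcal E(\eta,\lambda)\big). \tag{3.2}$$

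*Here $z,W_{\rm cl},W,\mathcal E$ are holomorphic in $\lambda$, the function $z$ has no zeros, and $\mathcal E\to0$ as $L\to\infty$, uniformly in $\eta,\lambda,M$. At $\lambda=0$, the following hold for all $X,Y\subset\Lambda$.*

*(a) $|\partial_X\partial_YW_{\rm cl}|+|\partial_X\partial_YW|\le C|X|e^{-\mathrm{dist}(X,Y)}$.*

*(b) $W$ is an even quasi-local function, and $\partial_XW=t^2F_X+F_X'$, where $F_X,F_X'$ are even quasi-local functions anchored in $X$. Moreover,*

$$|||W|||_7\le C't^2,\qquad|||F_X|||_7\le C',\qquad|||F'_X|||_7\le C'|t|^3.$$

*(c) The function $F_X$ has the form*

$$F_X(\eta)=\sum_{e\in E}\iint_{0<\tau<\tau'<1}k_e^X(\tau'-\tau)\cos\big(\eta_e(\tau')-\eta_e(\tau)\big)\,d\tau\,d\tau',$$

*with $|k_e^X|\le C'e^{-\mathrm{dist}(e,X)}$. If both ends of $e$ are in $X$, then $k_e^X=4N(b+O(g))$.*

### 3.4 Norm estimates for truncated expectations

We decompose the covariance by means of the heat kernel. For $0\le s\le\infty$, let

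$$\Gamma_s=\int_0^s\nabla e^{v\Delta}\nabla^*\,dv,\qquad\mathbf C_s=\Gamma_s\otimes\kappa,\qquad r=\sqrt{1+s}.$$

Then $\Gamma_0=0$ and $\Gamma_\infty=\Pi$. Let $\mathbb E_s$ be the centred Gaussian expectation with covariance $\mathbf C_s$, and let $\langle F\rangle_{W,s}=\mathbb E_s(Fe^W)/\mathbb E_se^W$. Truncated expectations (joint cumulants) are written with semicolons. We omit $s$ when $s=\infty$.

**Proposition 3.3.** *There is an absolute constant $\delta\in(0,1]$ with the following property. Let $|||W|||_5\le\delta$, $s<\infty$ and $2\le k\le5$. If $F_i$ is anchored in $X_i$ for each $i$, then*

$$\big|\langle F_1;\dots;F_k\rangle_{W,s}\big|\le C\exp\Big(-\frac1r\max_{i,j}\mathrm{dist}(X_i,X_j)\Big)\prod_{i=1}^k|X_i|^{1/k}\,|||F_i|||_5.$$

The next estimate gives the gain of $R^3$ for even functions. In its statement, $R\ge1$, and $L$ is large enough that $A_R\cup B_R$ embeds isometrically in $\Lambda$.

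**Proposition 3.4.** *Let $W,F_1,F_2,F_3$ be even quasi-local functions, with $|||W|||_7\le\delta$. Suppose that $F_1$ is anchored in $A_R$ and $F_2$ in $B_R$. Then, for $k=2,3$,*

$$\big|\langle F_1;\dots;F_k\rangle_W\big|\le C'\prod_{i=1}^k|||F_i|||_7,$$

*where $C'$ depends only on $A$ and $B$.*

Propositions 3.3 and 3.4 are proved in Section 5.

### 3.5 Proof of Theorem 2.1

Let $X,Y$ be disjoint finite sets. By Proposition 2.3, $\sum_{x\in X,y\in Y}G_L(x-y)$ is the limit as $M\to\infty$ of $\partial_X\partial_Y\log\mathbb E\,\Xi$ at $\lambda=0$. By (3.2), this derivative equals

$$\langle\partial_XW;\partial_YW\rangle_W+\langle\partial_X\partial_YW\rangle_W+\partial_X\partial_YW_{\rm cl}+\partial_X\partial_Y\log\big(1+\langle\mathcal E\rangle_{W(\cdot,\lambda)}\big). \tag{3.3}$$

The last term tends to zero as $L\to\infty$, uniformly in $M$. Indeed, the derivatives of $\mathcal E$ tend to zero by Cauchy's estimate, and those of $W$ are bounded for fixed $X,Y$. The two middle terms are bounded by Proposition 3.2(a). If $t=0$, the first term vanishes, and (i) follows.

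Now let $X=A_R$ and $Y=B_R$. The middle terms tend to zero as $R\to\infty$. For the first term, we use

$$\langle\partial_XW;\partial_YW\rangle_W=\langle\partial_XW;\partial_YW\rangle_0+\int_0^1\langle\partial_XW;\partial_YW;W\rangle_{vW}\,dv.$$

For small $t$, Propositions 3.2(b) and 3.4 give

$$\big|\langle\partial_XW;\partial_YW\rangle_W-t^4\langle F_X;F_Y\rangle_0\big|\le C'|t|^5, \tag{3.4}$$

uniformly in $M,L,R$. It remains to evaluate the Gaussian covariance $\langle F_X;F_Y\rangle_0$.

For centred jointly Gaussian variables $\xi,\xi'$,

$$\mathrm{Cov}(\cos\xi,\cos\xi')=e^{-(\mathrm{Var}\,\xi+\mathrm{Var}\,\xi')/2}\big(\cosh\mathrm{Cov}(\xi,\xi')-1\big).$$

Let $\xi$ be the increment of $\eta_e$ over an interval $J\subset[0,1]$, and $\xi'$ the increment of $\eta_{e'}$ over $J'$. As $M\to\infty$, (2.4) shows that this covariance tends to

$$\tfrac12g^2\,\Pi_{ee'}^2\,\big(|J\cap J'|-|J||J'|\big)^2\,(1+O(g)). \tag{3.5}$$

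The quantity $|J\cap J'|-|J||J'|$ is the double increment, over $J\times J'$, of

$$\sum_{\nu\ne0}(2\pi\nu)^{-2}e^{2\pi i\nu(\tau-\tau')}.$$

This function has squared $L^2$ norm $1/720$. The four terms of the double increment are orthogonal on $[0,1]^4$, and ordering the endpoints of $J$ and $J'$ divides the integral by $4$. Hence the square in (3.5) has integral $1/720$ over $J,J'$.

We insert this in Proposition 3.2(c). Lemma 5.1 below gives $|\Pi_{ee'}|\le C(1+|e-e'|)^{-3}$. The sum of $\sup|k_e^X|$ over all edges is at most $C'R^3$, and the sum over edges not contained in $X$ is at most $C'R^2$. The same holds for $Y$. Pairs with $|e-e'|\le\frac13\mathrm{dist}(X,Y)$ contribute an amount exponentially small in $R$. Thus, up to an error $C'/R$, every limit point of $\langle F_X;F_Y\rangle_0$ as $M\to\infty$ equals

$$(1+O(g))\,\frac{(4Nb)^2g^2}{1440}\sum_{e\subset X}\sum_{e'\subset Y}\Pi_{ee'}^2. \tag{3.6}$$

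As $L\to\infty$, the Fourier sum for $\Pi_{ee'}$ converges to the corresponding second difference of the Green function of $\mathbb Z^3$. That Green function is the sum of $1/(4\pi|x|_2)$, a smooth function homogeneous of degree $-3$, and a remainder $O(|x|^{-5})$; see [20]. Also,

$$\sum_{i,j}\Big(\partial_i\partial_j\frac1{4\pi|x|_2}\Big)^2=\frac3{8\pi^2|x|_2^6}.$$

The double sum in (3.6) therefore tends to $3I/(8\pi^2)$ as $L\to\infty$ and then $R\to\infty$.

Since $\frac{16}{1440}\cdot\frac38=\frac1{240}$, we conclude from (3.3), (3.4) and (3.6) that

$$\limsup_{R\to\infty}\Big|\sum_{x\in A_R}\sum_{y\in B_R}G(x-y)-\alpha I\Big|\le O(g)\,\alpha I+C'|t|^5.$$

As $\alpha$ is a positive multiple of $t^4$, the last term is at most $g\alpha I$ for small $|t|$. We decrease $g_0$ if necessary, and (ii) follows. ∎

## 4 The effective interaction

This section contains the proof of Proposition 3.2. We allow $t$ to be complex, and take $g_0$ as small as is needed.

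### 4.1 Polymer activities

Write $\varphi=2\pi m+\theta$, where $\theta\in[-\pi,\pi)^\Lambda$, $m\in\mathbb Z^\Lambda$ and $m_0=0$. Let $\zeta_x=e^{\mu+\lambda_x}$ and $\sigma_x=4\zeta_x/(1+\zeta_x)^2$. The operator $\rho$ does not depend on $m$, and its trace is the product over $x$ of

$$(1+\zeta_xe^{i\theta_x})^N(1+\zeta_xe^{-i\theta_x})^N=(1+\zeta_x)^{2N}\big(1-\sigma_x\sin^2(\theta_x/2)\big)^N.$$

Let $z(\lambda_x)$ be the integral of this function over $\theta_x$. Let $P_x(d\theta_x)$ be the complex measure of total mass $1$ obtained by normalising it.

Since $p<\frac12$, we can choose $\lambda_0$ so that $|\zeta_x|\le1-c$ and $2\,\mathrm{Re}\,\sigma_x-|\sigma_x|^2\ge c$. Then $|1-\sigma_x\sin^2(\theta/2)|\le e^{-c\theta^2}$. By Laplace's method, uniformly in $\lambda_x$,

$$\lim_{N\to\infty}\sqrt N\int_{-\pi}^\pi\big(1-\sigma_x\sin^2(\theta/2)\big)^Nd\theta=2\sqrt{\pi/\sigma_x}.$$

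For $N\ge g^{-3}$, it follows that $z\ne0$ and $|P_x|(d\theta)\le C\sqrt Ne^{-cN\theta^2}d\theta$. In particular,

$$|P_x|([-\pi,\pi))\le C,\qquad|P_x|(\{|\theta|>g\})\le g^6. \tag{4.1}$$

Let $\omega(O)=\mathrm{Tr}(\rho O)/\mathrm{Tr}\rho$. This functional factorises over even operators supported on disjoint sets of sites. Since $|1+\zeta_xe^{\pm i\theta_x}|\ge c$, an even operator $O$ supported on $l$ sites obeys

$$|\omega(O)|\le C^{Nl}\|O\|. \tag{4.2}$$

On each edge, we write

$$e^{-(\nabla\varphi_e)^2/2g}=1_{\nabla m_e=0}+\chi_e.$$

For $S\subset E$, let $U_S$ be the sum of those terms in the series for $U$ which use exactly the edges of $S$. Expansion gives $\Xi=\prod_xz(\lambda_x)\sum_{S\subset E}K(S)$, where

$$K(S)=\sum_{S'\cup S''=S}\ \sum_{m:\ \mathrm{supp}\nabla m\subset S'}\int\omega(U_{S''})\prod_{e\in S'}\chi_e\prod_xP_x(d\theta_x). \tag{4.3}$$

The *activity* $K(S)$ depends only on the field on $S$ and on the $\lambda_x$ at endpoints of edges of $S$.

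**Lemma 4.1.** *There is a $t_1=t_1(p,g,N)>0$ such that $K(S)$ is holomorphic for $|t|\le t_1$ and $|\lambda_x|\le\lambda_0$, and*

$$\|K(S)\|_7\le(Cg)^{|S|}.$$

*It is even in $\eta$, it is real for real $t,\lambda$, and it has no term linear in $t$.*

*Proof.* Consider a function

$$F(\eta)=\int_{[0,1]^k}w(\tau)\exp\Big(i\sum_{j=1}^k\epsilon_j\eta_{e_j}(\tau_j)\Big)d\tau,\qquad|w|\le1.$$

By (2.3), a derivative in a direction $h$ with $\max_e|h_e|\le1$ brings down a factor whose norm in $L^8([0,1]^k)$ is at most $Ck$. Hölder's inequality gives $\|F\|_7\le e^{Ck}$. We apply this to each term of $U_{S''}$, using (4.2) and $\|T_e\|\le2N$. The result is

$$\|\omega(U_{S''})\|_7\le(e^{C'|t|}-1)^{|S''|}\le g^{|S''|},$$

uniformly in $\varphi$, when $t_1$ is small.

Next, for $e=(x,y)$, summation over all integer values of $\nabla m_e$ gives

$$\sum_{\nabla m_e\in\mathbb Z}|\chi_e|\le C\big(g+1_{|\theta_x|>g}+1_{|\theta_y|>g}\big).$$

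Indeed, the sum is always bounded. If $|\theta_x|,|\theta_y|\le g$, then the term $\nabla m_e=0$ is at most $2g$, and the other terms sum to $O(e^{-1/g})$.

We multiply these bounds over $S'$ and expand the product. A term with $l$ indicators constrains at least $l/6$ distinct sites, so by (4.1) it gains a factor $g^l$. Sites not touched by $S$ integrate to $1$ before absolute values are taken. Each pair $S',S''$ therefore contributes at most $C^{|S|}g^{|S'|+|S''|}$. There are $3^{|S|}$ pairs, so the bound follows. Holomorphy follows from uniform convergence.

Exchange of the two species sends $q$ to $-q$ and $T_e$ to $T_e^*$. Hence the integrand in (4.3) is invariant under $(\eta,\varphi)\mapsto(-\eta,-\varphi)$, and $K(S)$ is even. For real $t,\lambda$, complex conjugation in the occupation number basis also reverses $(\eta,\varphi)$, so $K(S)$ is real. Finally, $\omega(T_e)=\omega(T_e^*)=0$, so there is no linear term. ∎

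### 4.2 The cluster expansion

Call two edges *adjacent* if their distance is at most $1$. This includes edges which share a site or a plaquette. A *polymer* is a non-empty connected set of edges, and it is *small* if it has at most $L/4$ edges. Two sets of edges are *compatible* if no edge of one is adjacent to an edge of the other.

If $S_1$ is a small component of $S$, then

$$K(S)=K(S_1)K(S\setminus S_1).$$

To see this, note that the restriction of $\nabla m$ to $S_1$ has zero circulation around each plaquette. It is supported in a box which does not wind around the torus, so it is itself the gradient of an integer-valued function. Thus the sum over $m$ factorises. The integral and the functional $\omega$ factorise because the two sets have no site in common and the hopping operators are even.

We use the standard cluster expansion [17, 19] in the following form. A *cluster* $\mathbf c=(S_1,\dots,S_l)$ is a sequence of small polymers whose incompatibility graph is connected. Its size is $|\mathbf c|=\sum_i|S_i|$. There are real coefficients $a(\mathbf c)$ and an absolute constant $\varepsilon_0>0$ such that

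$$\sum_{\mathbf c\ni e}|a(\mathbf c)|\,\varepsilon_0^{|\mathbf c|}\le1\quad\text{for each edge }e.$$

If $|K(S)|\le\varepsilon_0^{|S|}$, then the sum of $\prod K(S_i)$ over all sets of pairwise compatible small polymers equals $\exp\sum_{\mathbf c}K_{\mathbf c}$, where $K_{\mathbf c}=a(\mathbf c)\prod_iK(S_i)$. The same identity holds for any subfamily of the small polymers.

The product property (3.1) and Lemma 4.1 now give, for $l\ge1$,

$$\sum_{\mathbf c\ni e,\ |\mathbf c|\ge l}e^{21|\mathbf c|}\sup_{t,\lambda}\|K_{\mathbf c}\|_7\le(Cg)^l. \tag{4.4}$$

We define

$$W_{\rm cl}=\sum_{\mathbf c}K_{\mathbf c}|_{t=0},\qquad W=\sum_{\mathbf c}\big(K_{\mathbf c}-K_{\mathbf c}|_{t=0}\big).$$

In $\sum_SK(S)$, we first fix the union $S_*$ of the components which are not small. This gives (3.2), with

$$\mathcal E=\sum_{S_*\ne\varnothing}K(S_*)\exp\Big(-\sum_{\mathbf c\text{ incompatible with }S_*}K_{\mathbf c}\Big).$$

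By (4.4), the exponential has modulus at most $e^{|S_*|}$. There are at most $L^3C^l$ polymers with $l$ edges. Hence

$$|\mathcal E|\le\exp\Big(L^3\sum_{l>L/4}(Cg)^l\Big)-1,$$

which tends to zero as $L\to\infty$.

A cluster contributes to $\partial_X\partial_Y$ only if it touches both $X$ and $Y$, and then $|\mathbf c|\ge\mathrm{dist}(X,Y)-1$. Part (a) follows from (4.4) and Cauchy's estimate.

For part (b), we assign each cluster to a pair $(x,j)$, where $x$ is a site that it touches and $j=|\mathbf c|$. Only clusters which touch $X$ contribute to $\partial_XW$, and for this function we choose $x\in X$. The Taylor series of $K_{\mathbf c}-K_{\mathbf c}|_{t=0}$ begins at order $t^2$. We let $F_X$ be the coefficient of $t^2$ in $\partial_XW$. The bounds in (b) then follow from (4.4) and Cauchy's estimate, for $|t|\le t_1/2$. Reality and evenness follow from Lemma 4.1.

### 4.3 The second-order term

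Two hops contribute to $\omega$ only if the second reverses the first. For $e=(x,y)$ and $0\le u\le1$, let

$$\psi_{e,u}=\frac1Ne^{iu\nabla\varphi_e}\omega(T_e^*T_e)=e^{iu\nabla\varphi_e}\big(p_x^+(1-p_y^+)+p_y^-(1-p_x^-)\big),$$

where $p_x^\pm=\zeta_xe^{\pm i\theta_x}/(1+\zeta_xe^{\pm i\theta_x})$. This function is bounded and Lipschitz in $\theta$, with constants depending only on $p$.

Define $K_{e,u}(S)$ by (4.3), with $S''=\{e\}$ and with $\psi_{e,u}$ in place of $\omega(U_{S''})$. Under $\varphi\mapsto-\varphi$, the term $T_eT_e^*$ gives the same integral as $T_e^*T_e$, with the opposite phase in $\eta$. The coefficient of $t^2$ in $K(S)$ is therefore

$$2N\sum_{e\in S}\iint_{\tau<\tau'}K_{e,\tau'-\tau}(S)\cos\big(\eta_e(\tau')-\eta_e(\tau)\big)\,d\tau\,d\tau'.$$

It follows that $F_X$ has the form stated in (c), with $k_e^X(u)=2N\partial_Xw_{e,u}$, where

$$w_{e,u}=\frac d{dv}\Big|_{v=0}\sum_{\mathbf c\ni e}\big(K|_{t=0}+vK_{e,u}\big)_{\mathbf c}.$$

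By the proof of Lemma 4.1, the activities $K|_{t=0}+vK_{e,u}$ are bounded by $(Cg)^{|S|}$ for $|v|\le g$. Thus (4.4) applies to them. Only clusters which touch $X$ contribute to $\partial_Xw_{e,u}$, and this gives the exponential bound on $k_e^X$.

By Cauchy's estimate in $v$, clusters of size at least $2$ contribute $O(g)$ to $w_{e,u}$. The remaining cluster consists of the polymer $\{e\}$, for which $\nabla m=0$. With $p_x=\zeta_x/(1+\zeta_x)$, the bounds (4.1) give

$$w_{e,u}=\int\psi_{e,u}(1+\chi_e)\,dP_x\,dP_y+O(g)=p_x(1-p_y)+p_y(1-p_x)+O(g),$$

uniformly in complex $\lambda$. If $x,y\in X$, then Cauchy's estimate yields $\partial_Xw_{e,u}=2b+O(g)$ at $\lambda=0$. This proves (c), and Proposition 3.2 follows. ∎

## 5 Estimates for progressive integration

We first record bounds on the covariance decomposition, and then prove Propositions 3.3 and 3.4.

### 5.1 The covariance decomposition

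Let $f_y=\nabla e^{s\Delta/2}\delta_y$, so that

$$\frac d{ds}\Gamma_s=\sum_{y\in\Lambda}f_y\otimes f_y. \tag{5.1}$$

For a field $h$, let $\|h\|_{\ell^\gamma}$ be the $\ell^\gamma(E)$ norm of $e\mapsto|h_e|$. A function on $\Lambda$ is evaluated on an edge at its initial vertex.

**Lemma 5.1.** *The following bounds hold:*

$$|f_y(e)|\le Cr^{-4}e^{-4|e-y|/r},\qquad|\Pi_{ee'}|\le C(1+|e-e'|)^{-3}.$$

*If $u:\Lambda\to\mathbb R$ has Lipschitz constant at most $1/r$, and $\frac54\le\gamma\le5$, then*

$$\|e^u\mathbf C_sh\|_{\ell^\gamma}\le C\|e^uh\|_{\ell^\gamma}. \tag{5.2}$$

*Proof.* On $\mathbb Z^3$, the bound on $f_y$ holds with $5$ in place of $4$ in the exponential. This follows by shifting one momentum in the Fourier integral by $\pm5i/r$. For $r\le L$, we sum over periodic images. For $r>L$, the exponential factor is bounded below, and the Fourier series gives $|f_y|\le CL^{-3}\sum_{k\ne0}|k|e^{-cs|k|^2}\le Cr^{-4}$.

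By (5.1), it follows that

$$\Big|\frac d{ds}\Gamma_s(e,e')\Big|\le Cr^{-5}e^{-2|e-e'|/r}. \tag{5.3}$$

Integration over $s$ gives the bound on $\Pi$.

With $\hat k_i=e^{ik_i}-1$, the Fourier multiplier of $\Gamma_s$ has entries

$$\big(1-e^{-s|\hat k|_2^2}\big)\,\hat k_i\overline{\hat k_j}\,/\,|\hat k|_2^2.$$

These are smooth, and their derivatives of order $l$ are $O(|k|^{-l})$, uniformly in $s$. The Mikhlin multiplier theorem and transference therefore bound $\Gamma_s$ on $\ell^\gamma$, uniformly in $s$ and $L$. By the Marcinkiewicz–Zygmund theorem, the bound extends to functions with values in a Hilbert space. All three results can be found in [15]. Since $\|\kappa\|\le1$, we obtain (5.2) for $u=0$.

For general $u$, we use $|e^{u(e)-u(e')}-1|\le r^{-1}|e-e'|e^{|e-e'|/r}$. With (5.3), this shows that the absolute row and column sums of $e^u\Gamma_se^{-u}-\Gamma_s$ are at most

$$\frac Cr\int_0^s(1+v)^{-1/2}dv\le C.$$

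Schur's test now gives (5.2). ∎

### 5.2 Proof of the Hölder inequality

*Proof of Proposition 3.3.* We begin with a multilinear estimate. For a quasi-local function $F$, let $a_F(x)=\sum_je^{15j}\|F_{x,j}\|_5$. For a field $h$, let $h^{(j)}(x)=\max_{|e-x|\le j}|h_e|$. If $u$ is $1$-Lipschitz, then

$$\|e^uh^{(j)}\|_{\ell^\gamma}\le C(1+j)^3e^j\|e^uh\|_{\ell^\gamma}.$$

For $0\le l\le4$, the field $V=D^l(\mathrm{grad}\,F)(h_1,\dots,h_l)$ obeys

$$|V_e|\le5!\sum_je^{-15j}\sum_{x:|e-x|\le j}a_F(x)\prod_{i=1}^lh_i^{(j)}(x).$$

We apply Hölder's inequality and use $\sum_j(1+j)^{15}e^{-10j}<\infty$, to obtain

$$\|e^uV\|_{\ell^\gamma}\le C\|e^{u_0}a_F\|_{\ell^{\gamma_0}}\prod_{i=1}^l\|e^{u_i}h_i\|_{\ell^{\gamma_i}}. \tag{5.4}$$

This holds whenever $1/\gamma=\sum_{i=0}^l1/\gamma_i\le1$, $u=\sum_{i=0}^lu_i$, and all these weights are $1$-Lipschitz. When $\gamma=1$ and $u=0$, the same argument bounds $|D^lF(h_1,\dots,h_l)|$ by the right-hand side of (5.4).

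By symmetry, we may assume that the maximal distance is attained by $X_1,X_2$. Let $d_2(x)=\mathrm{dist}(x,X_2)/r$, let $d_1=-d_2$, and let $d_i=0$ for $i\ge3$. Set

$$\beta_i=\|e^{d_i}a_{F_i}\|_{\ell^k}.$$

Then $\beta_i\le|X_i|^{1/k}|||F_i|||_5$, with an additional factor $e^{-\mathrm{dist}(X_1,X_2)/r}$ when $i=1$. It therefore suffices to bound the cumulant by $C\prod_i\beta_i$.

Let $W_\epsilon=W+\sum_{i=2}^k\epsilon_iF_i$, with $\epsilon$ real and small enough that $|||W_\epsilon|||_5\le2\delta$. With $\mathsf B$ a standard Brownian motion, consider

$$d\eta_v=\big(-\eta_v+\mathbf C_s\,\mathrm{grad}\,W_\epsilon(\eta_v)\big)dv+\sqrt{2\mathbf C_s}\,d\mathsf B_v,\qquad\eta_0=0. \tag{5.5}$$

This is a finite-dimensional Langevin equation on the range of $\mathbf C_s$, and $\langle\cdot\rangle_{W_\epsilon,s}$ is invariant for it. The noise is additive and the drift is $C^4$, so $\eta_v$ is pathwise $C^4$ in $\epsilon$.

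For a non-empty set $J\subset\{2,\dots,k\}$, define

$$\eta_v^J=\Big(\prod_{i\in J}\frac\partial{\partial\epsilon_i}\Big)\eta_v,\qquad\|h\|_{(J)}=\big\|e^{\sum_{i\in J}d_i}h\big\|_{\ell^{k/|J|}}.$$

The exponent $k/|J|$ lies in $[\frac54,5]$, so (5.2) applies to this norm. By (5.2) and (5.4), we can fix $\delta$ so that

$$\|\mathbf C_sD(\mathrm{grad}\,W_\epsilon)h\|_{(J)}\le\tfrac12\|h\|_{(J)}. \tag{5.6}$$

We claim that

$$\sup_{v\ge0}\|\eta_v^J\|_{(J)}\le C\prod_{i\in J}\beta_i. \tag{5.7}$$

Differentiation of (5.5) gives

$$\frac d{dv}\eta^J=-\eta^J+\mathbf C_sD(\mathrm{grad}\,W_\epsilon)\eta^J+\mathbf C_sV_J.$$

The source $V_J$ is a sum of terms of two kinds:

- $D^l(\mathrm{grad}\,W_\epsilon)(\eta^{J_1},\dots,\eta^{J_l})$, where $J_1,\dots,J_l$ partition $J$ and $l\ge2$;
- $D^l(\mathrm{grad}\,F_i)(\eta^{J_1},\dots,\eta^{J_l})$, where $i\in J$, the sets $J_1,\dots,J_l$ partition $J\setminus\{i\}$, and $l\ge0$.

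We apply (5.4), with $\gamma_0=\infty$ for the first kind and $\gamma_0=k$ for the second. By induction on $|J|$, this gives $\|V_J\|_{(J)}\le C\prod_{i\in J}\beta_i$. Duhamel's formula and (5.6) then yield (5.7).

Since $\sum_{i=1}^kd_i=0$, the chain rule, (5.7), and the scalar form of (5.4) imply that

$$\Big|\frac{\partial^{k-1}}{\partial\epsilon_2\cdots\partial\epsilon_k}F_1(\eta_v)\Big|\le C\prod_{i=1}^k\beta_i.$$

The mixed difference quotients of the mean of $F_1(\eta_v)$ obey the same bound.

By (5.6), any two solutions of the equation in (5.5) with the same noise approach each other exponentially fast. The mean of $F_1(\eta_v)$ therefore converges to $\langle F_1\rangle_{W_\epsilon,s}$ as $v\to\infty$, and the bound passes to the limit. The mixed derivative of this limit at $\epsilon=0$ is $\langle F_1;\dots;F_k\rangle_{W,s}$. ∎

### 5.3 The main integration estimate

*Proof of Proposition 3.4.* We may assume that $|||F_i|||_7\le1$. Let $W_\epsilon=W+\sum_{i=1}^k\epsilon_iF_i$. Let $D_{y,\nu}$ denote differentiation in the direction of the field whose $\nu$-th component is $f_y$ and whose other components vanish.

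By (5.1) and the heat equation for Gaussian integrals (compare [9, Lemma 4.2] and [13]),

$$\frac d{ds}\log\mathbb E_se^{W_\epsilon}=\frac12\sum_{y,\nu}\kappa_\nu\Big(\langle D_{y,\nu}^2W_\epsilon\rangle_{W_\epsilon,s}+\big\langle(D_{y,\nu}W_\epsilon)^2\big\rangle_{W_\epsilon,s}\Big).$$

Since $W_\epsilon$ is even, the odd function $D_{y,\nu}W_\epsilon$ has mean zero. The last expectation is therefore the truncated expectation $\langle D_{y,\nu}W_\epsilon;D_{y,\nu}W_\epsilon\rangle_{W_\epsilon,s}$. This is the only use of evenness.

We differentiate once in each $\epsilon_i$, at $\epsilon=0$. This expresses $\frac d{ds}\langle F_1;\dots;F_k\rangle_{W,s}$ as $\sum_{y,\nu}\kappa_\nu$ applied to a bounded number of single cumulants. Each has $l$ entries, with $2\le l\le5$. The entries are $F_1,\dots,F_k$, each occurring once, and at most two copies of $W$. Two derivatives $D_{y,\nu}$ are distributed among them.

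Partition $\Lambda$ into boxes with sides comparable to $r$, or use a single box if $r>L$. We split each entry according to the box which contains its anchor $x$. If $F^Q$ is the part of $F$ anchored in a box $Q$, then Lemma 5.1 gives

$$|||D_{y,\nu}^nF^Q|||_5\le Cr^{-4n}e^{-\mathrm{dist}(y,Q)/r}|||F|||_7,\qquad n=1,2.$$

For a fixed choice of boxes, the two derivatives and the sum $\sum_{y,\nu}\kappa_\nu$ thus produce a factor at most $Cr^{-8}r^3$.

Now we apply Proposition 3.3. Every entry is anchored in a set of at most $Cr^3$ sites. The entries arising from $F_1$ and $F_2$ are anchored in sets of at most $C'\min(r,R)^3$ sites. Hence

$$\prod_{i=1}^l|X_i|^{1/l}\le C'r^3\min(1,R/r)^{6/5}.$$

The sets $A_R$ and $B_R$ are at distance at least $c'R$. Half of the exponent in Proposition 3.3 therefore provides a factor $e^{-c'R/r}$. The other half controls the sum over all boxes except the one for $F_1$, and there are at most $C'(1+R/r)^3$ choices for that box. Altogether,

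$$\Big|\frac d{ds}\langle F_1;\dots;F_k\rangle_{W,s}\Big|\le C'r^{-2}\,\Theta(R/r),\qquad\Theta(v)=(1+v)^3e^{-c'v}\min(1,v)^{6/5}.$$

The cumulant vanishes at $s=0$, where the field is zero. It converges to $\langle F_1;\dots;F_k\rangle_W$ as $s\to\infty$. Since $ds=2r\,dr$,

$$\big|\langle F_1;\dots;F_k\rangle_W\big|\le2C'\int_1^\infty\Theta(R/r)\frac{dr}r\le2C'\int_0^\infty\Theta(v)\frac{dv}v.$$

The last integral is finite and independent of $R$, $L$ and $M$. ∎

## References

[1] A. Alastuey and Ph.A. Martin. Absence of exponential clustering in quantum Coulomb fluids. *Phys. Rev. A* 40 (1989), 6485–6520.

[2] D.C. Brydges. A rigorous approach to Debye screening in dilute classical Coulomb systems. *Commun. Math. Phys.* 58 (1978), 313–350.

[3] D.C. Brydges and P. Federbush. Debye screening. *Commun. Math. Phys.* 73 (1980), 197–246.

[4] D.C. Brydges and P. Federbush. Debye screening in classical Coulomb systems. In G. Velo and A.S. Wightman, editors, *Rigorous Atomic and Molecular Physics*. Plenum, 1981.

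[5] D.C. Brydges and G. Keller. Absence of Debye screening in the quantum Coulomb system. *J. Stat. Phys.* 76 (1994), 285–297.

[6] D.C. Brydges and G. Keller. Correlation functions of general observables in dipole-type systems. I. Accurate upper bounds. *Helv. Phys. Acta* 67 (1994), 43–116.

[7] D.C. Brydges and Ph.A. Martin. Coulomb systems at low density: a review. *J. Stat. Phys.* 96 (1999), 1163–1330.

[8] D.C. Brydges and E. Seiler. Absence of screening in certain lattice gauge and plasma models. *J. Stat. Phys.* 42 (1986), 405–424.

[9] D.C. Brydges and G. Slade. A renormalisation group method. I. Gaussian integration and normed algebras. *J. Stat. Phys.* 159 (2015), 421–460.

[10] D.C. Brydges and H.-T. Yau. Grad $\phi$ perturbations of massless Gaussian fields. *Commun. Math. Phys.* 129 (1990), 351–392.

[11] J.G. Conlon and T. Spencer. A strong central limit theorem for a class of random surfaces. *Commun. Math. Phys.* 325 (2014), 1–15.

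[12] F. Cornu. Correlations in quantum plasmas. II. Algebraic tails. *Phys. Rev. E* 53 (1996), 4595–4631.

[13] D.C. Brydges and T. Kennedy. Mayer expansions and the Hamilton–Jacobi equation. *J. Stat. Phys.* 48 (1987), 19–49.

[14] K. Gawędzki and A. Kupiainen. Block spin renormalization group for dipole gas and $(\nabla\phi)^4$. *Ann. Phys.* 147 (1983), 198–243.

[15] L. Grafakos. *Classical Fourier Analysis*. Springer, third edition, 2014.

[16] J.Z. Imbrie. Debye screening for jellium and other Coulomb systems. *Commun. Math. Phys.* 87 (1983), 515–565.

[17] R. Kotecký and D. Preiss. Cluster expansion for abstract polymer models. *Commun. Math. Phys.* 103 (1986), 491–498.

[18] A. Naddaf and T. Spencer. On homogenization and scaling limit of some gradient perturbations of a massless free field. *Commun. Math. Phys.* 183 (1997), 55–84.

[19] D. Ueltschi. Cluster expansions and correlation functions. *Moscow Math. J.* 4 (2004), 511–522.

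[20] K. Uchiyama. Green's functions for random walks on $\mathbb Z^N$. *Proc. London Math. Soc.* 77 (1998), 215–240.
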